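\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short classification of the conformal solutions\\ to a problem of \'Elie Cartan}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the pairs of umbilic free surfaces in euclidean space related by a diffeomorphism that preserves lines of curvature, switches the principal curvatures and is conformal for the third fundamental forms. Mart\'{\i}nez and Roitman stated that all non-congruent pairs of this kind are dual Ribaucour surfaces. We replace their argument by a short comparison of two middle surfaces, which also shows that the statement needs a correction. Such a pair is either parallel to a pair of dual Ribaucour surfaces or belongs to an explicit family built from minimal surfaces. The original conclusion holds exactly when one constant of integration vanishes.
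\end{abstract}

\section{Introduction}

Among the problems treated by \'E. Cartan in \cite{Cartan} is that of describing the diffeomorphisms $\Phi:M\to M^{*}$ between surfaces of $\mathbb{R}^3$ that respect the lines of curvature, the mean curvature and the Gaussian curvature. Such a map either keeps each principal curvature attached to its family of curvature lines, or switches the two, so that $k_1^*=k_2$ and $k_2^*=k_1$.

The first alternative has been studied by Finikoff and Gambier \cite{FG}, Bryant \cite{Br} and Ferapontov \cite{Fer}. The second was taken up by Mart\'{\i}nez and Roitman \cite{MR}, who call it C2. They consider the \emph{Ribaucour surfaces}, whose middle spheres cut a fixed sphere in great circles, a class that they trace back to Bianchi. They show that each of these surfaces has a dual with which it solves C2. Variants of the class have since been studied in \cite{CC,CRT}.

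The classification theorem \cite[Theorem 2]{MR} asserts a converse: if two non-congruent umbilic free surfaces solve C2, and $\Phi$ is conformal for their third fundamental forms, then they are dual Ribaucour surfaces. (We refer throughout to the arXiv version of \cite{MR}, the only one we have examined.) The argument given there, and we know of no other, produces an auxiliary minimal surface by Bonnet's theorem. It then solves on that surface a system of six equations for Ribaucour sphere congruences, and recovers $M$ with the help of a first integral of the system.

As printed, the assertion is false, and so it cannot be proved literally. The two surfaces at distance $\frac12$ from a catenoid satisfy all the hypotheses, and neither is a Ribaucour surface. In this note we keep the hypotheses, except for non-congruence, which is not needed, and prove the corrected conclusion. Let $X$, $X^*$ parametrize the surfaces, with Gauss maps $N$, $N^*$, and write $III^*=\rho^{-2}III$. The support functions $\rho$ and $1/\rho$ define dual Ribaucour surfaces $Y$ and $Y^*$, and we show that, up to translations,
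\[
Y=cX+tN,\qquad Y^*=cX^*+tN^*
\]
for two constants $c$ and $t$ (Theorem \ref{classification}). The case $t=0$ is the conclusion of \cite{MR}. The remaining solutions are the pairs parallel to these, for $c\neq0$, and pairs that come from minimal surfaces, for $c=0$.

The proof rests on one observation: the Codazzi equations say that $Y$ is normal to the middle surface of $X$. This forces the middle surfaces of $X$ and $Y$ to have proportional differentials, hence to be homothetic. No auxiliary minimal surface, differential system, holomorphic data or isothermal coordinates are required.

The duality theorem (Theorem \ref{duality}, which we prove again), the equations (\ref{gauss}) and (\ref{codazzi}) for $\rho$, and the idea of using $\rho$ as a support function all come from \cite{MR}. The homothety argument is the elementary case of Christoffel's problem on surfaces with parallel tangent planes \cite{Ch}. Both classes in our classification are known in Laguerre geometry, where spheres are points of Minkowski $4$-space: their middle spheres lie in a hyperbolic $3$-space or in a spacelike hyperplane. See Musso and Nicolodi \cite{MN}, and Pember \cite{Pe}, who studies these congruences through Christoffel duality. No result of these papers is used in our proofs.

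Section \ref{RS} presents Ribaucour surfaces, their duality and the Codazzi equations for C2. Section \ref{min} describes the solutions that come from minimal surfaces and gives the counterexample. Section \ref{conf} proves the classification, using only the results of section \ref{RS}.

\section{Ribaucour surfaces and duality}
\label{RS}

Here we describe the middle spheres in terms of the support function, and then write the Gauss and Codazzi equations for two conformally related Gauss maps. All maps are smooth and are defined on a connected surface $S$.

\subsection{Middle spheres and the support function}

Let $N:S\to\mathbb{S}^2$ be a local diffeomorphism. The gradient $\nabla$, the Hessian operator $\nabla^2$ and the Laplacian $\Delta$ refer to the metric $III=\langle dN,dN\rangle$, which has curvature $1$. A scalar added to an operator stands for that multiple of the identity.

Since parallel surfaces may have singular points, we work with \emph{fronts} with Gauss map $N$, that is, maps $X:S\to\mathbb{R}^3$ with $\langle dX,N\rangle=0$. The support function $p=\langle X,N\rangle$ satisfies $dp=\langle X,dN\rangle$. Hence
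\begin{equation}
\label{support}
X=dN(\nabla p)+pN,\qquad dX=dN\circ A,\qquad A=\nabla^2p+p,
\end{equation}
and every function $p$ defines a front in this way. The operator $A$ is self-adjoint for $III$, and we split it as
\[
A=h+B,\qquad h=\tfrac12\Delta p+p,\qquad \tr B=0.
\]
The front is \emph{umbilic free} if $B$ never vanishes; $B$ is then invertible.

Every oriented surface with $K\neq0$ is a front. The eigendirections of $A$ are its principal directions, the eigenvalues are $-1/k_1$ and $-1/k_2$, and $h=-H/K$.

The \emph{middle sphere} has radius $|h|$ and center $Z=X-hN$. The map $Z$ is the \emph{middle surface}, and
\begin{equation}
\label{dZ}
dZ=dN\circ B-N\,dh.
\end{equation}
Passing to a parallel front $X+sN$, with $s$ constant, adds $s$ to $h$ and changes neither $B$ nor $Z$.

\begin{definition}[\cite{MR}]
A front is a \emph{Ribaucour surface} if there is a sphere, with center $o$ and radius $R>0$, that every middle sphere cuts along a great circle. By Pythagoras' theorem this means that
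\begin{equation}
\label{rib}
|Z-o|^2+R^2=h^2.
\end{equation}
\end{definition}

For $o=0$ the condition reads
\begin{equation}
\label{rib0}
|X|^2+R^2=2hp.
\end{equation}

\begin{lemma}
\label{diff}
If (\ref{rib0}) holds, then $p$ has no zeros and $p\,dh=dp\circ B$.
\end{lemma}

\begin{proof}
The left side of (\ref{rib0}) is positive. Its differential is $2\langle X,dN\circ A\rangle=2h\,dp+2\,dp\circ B$, while that of the right side is $2h\,dp+2p\,dh$.
\end{proof}

\subsection{Dual pairs and C2}

We use $\Phi$ to parametrize $M$ and $M^*$ by immersions $X$ and $X^*$ of the same surface $S$, and mark with a star the objects attached to $X^*$. A third fundamental form defines a conformal structure only when $K\ne0$. So the conformality of $\Phi$ means that $N$ and $N^*$ are local diffeomorphisms with
\begin{equation}
\label{conformal}
III^*=\rho^{-2}III
\end{equation}
for some function $\rho>0$. The map $\Phi$ preserves lines of curvature and switches the principal curvatures exactly when
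\begin{equation}
\label{C2}
A^*=h-B.
\end{equation}
A pair of umbilic free immersions satisfying (\ref{conformal}) and (\ref{C2}) will be called a \emph{conformal solution} of C2. This notion is symmetric in $X$ and $X^*$, with $1/\rho$ in place of $\rho$.

Given any $N$ and $N^*$ related by (\ref{conformal}), let
\begin{equation}
\label{Y}
Y=dN(\nabla\rho)+\rho N,\qquad Y^*=dN^*(\nabla^*\rho^{-1})+\rho^{-1}N^*
\end{equation}
be the fronts with support functions $\rho$ and $1/\rho$. The objects attached to them carry the subscript $0$.

\begin{theorem}[\cite{MR}]
\label{duality}
The fronts $Y$ and $Y^*$ are Ribaucour surfaces with $o=0$ and $R=1$, and $A_0^*=h_0-B_0$.
\end{theorem}

\begin{proof}
For metrics $g$ and $g^*=e^{2\varphi}g$ on a surface, the standard formulas for a conformal change (see \cite[1.159]{Be}) are
\begin{align*}
K_{g^*}&=e^{-2\varphi}(K_g-\Delta\varphi),\\
\Hess^*f&=\Hess f-d\varphi\otimes df-df\otimes d\varphi+g(\nabla\varphi,\nabla f)\,g.
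\end{align*}
Take $g=III$ and $\varphi=-\log\rho$. Both metrics have curvature $1$, so the first formula gives
\begin{equation}
\label{gauss}
1=\rho^2+\rho\Delta\rho-|\nabla\rho|^2=2h_0\rho-|Y|^2.
\end{equation}
This is (\ref{rib0}) for $Y$, and the claim for $Y^*$ follows by symmetry. The second formula gives $\Hess^*\rho^{-1}=-\rho^{-2}\Hess\rho+\rho^{-3}|\nabla\rho|^2\,III$. Raising an index with $III^*$ and using (\ref{gauss}), we get
\[
A_0^*=-\nabla^2\rho+\frac{|\nabla\rho|^2+1}{\rho}=-\nabla^2\rho+\Delta\rho+\rho=2h_0-A_0.\qedhere
\]
\end{proof}

A \emph{pair of dual Ribaucour surfaces} is a pair (\ref{Y}), up to multiplying both members by the same nonzero constant and translating each of them. (A change of sign amounts to reversing $N$ and $N^*$.) Up to congruence this is the notion of \cite{MR}, where the fixed sphere is normalized to be the unit sphere and $N$, $N^*$ are written locally in terms of two holomorphic functions.

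We next express the Codazzi equations as the integrability condition for (\ref{C2}).

\begin{lemma}
\label{cod}
Assume (\ref{conformal}), and let $X$ be an umbilic free front with Gauss map $N$. The form $dN^*\circ(h-B)$ is closed if and only if
\begin{equation}
\label{codazzi}
\rho\,dh=d\rho\circ B.
\end{equation}
\end{lemma}

\begin{proof}
Take local coordinates $(u,v)$ along the lines of curvature, so that $B=\diag(b,-b)$ and $N_u\perp N_v$. The form $dN\circ(h+B)$ is closed if and only if
\[
(h+b)_vN_u-(h-b)_uN_v+2bN_{uv}=0.
\]
The component along $N$ vanishes, because $\langle N_{uv},N\rangle=-\langle N_u,N_v\rangle=0$. The components along $N_u$ and $N_v$ give
\[
(h+b)_v=-2b\,(\log|N_u|)_v,\qquad (h-b)_u=2b\,(\log|N_v|)_u,
\]
and these equations hold because the form is $dX$. By (\ref{conformal}), the same computation applies to $dN^*\circ(h-B)$, which is therefore closed if and only if
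\[
(h-b)_v=2b\Big(\log\frac{|N_u|}{\rho}\Big)_v,\qquad (h+b)_u=-2b\Big(\log\frac{|N_v|}{\rho}\Big)_u.
\]
Adding the previous pair of equations turns these into $\rho h_v=-b\rho_v$ and $\rho h_u=b\rho_u$, which is (\ref{codazzi}).
\end{proof}

\section{Solutions of C2 and minimal surfaces}
\label{min}

This section describes the second class that appears in the classification. Only its definition is needed in section \ref{conf}.

\begin{definition}
An umbilic free front is \emph{of minimal type} if
\begin{equation}
\label{mintype}
h=\langle w,Z\rangle+s
\end{equation}
for some constants $s\in\mathbb{R}$ and $w\in\mathbb{R}^3$ with $|w|<1$.
\end{definition}

For $w=0$ these are the fronts parallel to minimal surfaces. In general they admit the following parametrization, a euclidean form of the description in \cite[Theorem B]{MN} and \cite[\S4.1]{Pe}.

\begin{proposition}
\label{minrep}
Let $|w|<1$. An umbilic free front $X$ satisfies (\ref{mintype}) if and only if, locally,
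\begin{equation}
\label{rep}
X=F+w\times\widetilde F+(\langle w,F\rangle+s)N,
\end{equation}
where $F$ is a minimal immersion with Gauss map $N$ and $\widetilde F$ is its conjugate, $d\widetilde F=dF\times N$. Every immersion of minimal type is locally a member of a conformal solution of C2.
\end{proposition}

\begin{proof}
Put $\lambda=1+\langle w,N\rangle>0$. By (\ref{dZ}), the differential of (\ref{mintype}) is
\begin{equation}
\label{lambda}
\lambda\,dh=d\lambda\circ B.
\end{equation}
Consider $\beta=\lambda^{-1}dN\circ B=\lambda^{-1}(dX-h\,dN)$. From (\ref{lambda}),
\[
-\lambda^2d\beta=d\lambda\wedge(dN\circ B)+(d\lambda\circ B)\wedge dN=(\tr B)\,d\lambda\wedge dN=0.
\]
So locally $\beta=dF$, and $F$ is a minimal immersion because $B/\lambda$ is invertible and trace free. Now (\ref{lambda}) reads $dh=\langle w,dF\rangle$, whence
\[
dZ=\lambda\,dF-\langle w,dF\rangle N=dF+w\times(dF\times N).
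\]
After translating $F$ we have $Z=F+w\times\widetilde F$, and (\ref{rep}) follows from (\ref{mintype}). Conversely, (\ref{rep}) gives $dX=\lambda\,dF+(\langle w,F\rangle+s)\,dN$. Thus $h=\langle w,F\rangle+s$ and $Z=F+w\times\widetilde F$, which yields (\ref{mintype}).

For the last claim let $\gamma=(1-|w|^2)^{-1/2}$ and $\rho=\gamma\lambda$. The front with support function $\rho$ is $Y=\gamma(N+w)$, and $h_0=\gamma$. As in (\ref{gauss}), the curvature of $\rho^{-2}III$ is $2h_0\rho-|Y|^2$, which equals $1$. This metric is therefore induced locally by a map $N^*$ into $\mathbb{S}^2$. By (\ref{lambda}) and Lemma \ref{cod} there is locally a map $X^*$ with $dX^*=dN^*\circ(h-B)$. It is an immersion when $X$ is, since $\det(h-B)=\det(h+B)$.
\end{proof}

\subsection{A counterexample associated to the catenoid}
\label{catenoid}

For $(u,v)\in(\mathbb{R}/2\pi\mathbb{Z})\times\mathbb{R}$, take the catenoid and its Gauss map,
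\[
F=(\cosh v\cos u,\cosh v\sin u,v),\qquad N=\frac{(\cos u,\sin u,-\sinh v)}{\cosh v}.
\]
They satisfy $F_u=\cosh^2v\,N_u$ and $F_v=-\cosh^2v\,N_v$. The maps
\[
X=F+\tfrac12N,\qquad X^*=-F+\tfrac12N
\]
are embedded surfaces of revolution with the same Gauss map $N$, so $III^*=III$. Their operators are $A=\frac12+B$ and $A^*=\frac12-B$, where $B=\diag(\cosh^2v,-\cosh^2v)$. Hence they form a conformal solution of C2.

They are not congruent. Indeed, on both we have $1/K=\frac14-\cosh^4v$, so $|K|$ attains its maximum exactly along $v=0$. That curve is a circle of radius $\frac32$ on $X$ and of radius $\frac12$ on $X^*$.

Neither is a Ribaucour surface, or even parallel to one. Since $h$ is constant, (\ref{rib}) would put the catenoid $Z=\pm F$ on a sphere.

\section{The classification of conformal solutions to C2}
\label{conf}

Let $(X,X^*)$ be a conformal solution of C2, and let $(Y,Y^*)$ be the dual pair (\ref{Y}) with the same Gauss maps. We compare the middle surfaces $Z$ of $X$ and $Z_0$ of $Y$. Lemma \ref{cod} applies to $X$, because $dN^*\circ(h-B)=dX^*$. Lemma \ref{diff} applies to $Y$, by Theorem \ref{duality}. They show that $X$ and $Y$ satisfy the same linear equation:
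\begin{equation}
\label{same}
\rho\,dh=d\rho\circ B,\qquad \rho\,dh_0=d\rho\circ B_0.
\end{equation}

\medskip
\noindent\emph{Step 1: $B_0=cB$ for a function $c$.}
By (\ref{dZ}) and (\ref{same}),
\begin{equation}
\label{normal}
\langle dZ,Y\rangle=d\rho\circ B-\rho\,dh=0.
\end{equation}
In coordinates along the lines of curvature of $X$ we have $Z_u=bN_u-h_uN$ and $Z_v=-bN_v-h_vN$, with $b\neq0$. Since $\langle dY,N\rangle=0$ and $A_0$ is self-adjoint,
\[
0=\langle Z_u,Y\rangle_v-\langle Z_v,Y\rangle_u
=b\langle N_u,Y_v\rangle+b\langle N_v,Y_u\rangle
=2b\,III(A_0\partial_u,\partial_v).
\]
So the trace free operator $B_0$ is diagonal in these coordinates. Therefore $B_0=cB$, where $c=\tr(B_0B)/\tr(B^2)$ is a smooth function on $S$.

\medskip
\noindent\emph{Step 2: $c$ is constant.}
Now (\ref{same}) gives $dh_0=c\,dh$, and then (\ref{dZ}) gives $dZ_0=c\,dZ$. Taking the exterior derivative, $c_uZ_v=c_vZ_u$. The vectors $Z_u$ and $Z_v$ are independent because $b\neq0$, so $dc=0$.

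\medskip
\noindent\emph{Step 3: integration.}
It follows that $h_0=ch+t$ for a constant $t$. Using Theorem \ref{duality} and (\ref{C2}), we obtain
\[
A_0=h_0+B_0=cA+t,\qquad A_0^*=h_0-B_0=cA^*+t.
\]
By (\ref{support}) there are constant vectors $a$ and $a^*$ such that
\begin{equation}
\label{main}
Y=cX+tN+a,\qquad Y^*=cX^*+tN^*+a^*.
\end{equation}
The numbers $c$ and $t$ are determined by $A_0=cA+t$, since $A$ is not a multiple of the identity.

\medskip
It remains to read off the meaning of (\ref{main}). If $c\neq0$, it says that $X+\frac tcN$ and $X^*+\frac tcN^*$ are translates of $Y/c$ and $Y^*/c$, so they are dual Ribaucour surfaces.

If $c=0$, then $Y=tN+a$, $h_0=t$ and $Z_0=a$. Equation (\ref{rib}) for $Y$ becomes $t^2=|a|^2+1$; in particular $t\neq0$. Equation (\ref{normal}) becomes $t\,dh=\langle a,dZ\rangle$. Thus $X$ is of minimal type, with $w=a/t$, and by symmetry so is $X^*$.

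Finally, suppose that $X$ itself is a Ribaucour surface, and translate it so that $o=0$. Lemma \ref{diff} and (\ref{same}) give $(d\log|p|)\circ B=dh=(d\log\rho)\circ B$. As $B$ is invertible, $\rho$ is a constant multiple of $p$. Then $A_0$ is a constant multiple of $A$, and $t=0$. The same holds for $X^*$. We have proved the following theorem.

\begin{theorem}
\label{classification}
Let $M$ and $M^*$ be connected oriented surfaces in $\mathbb{R}^3$ without umbilic points. Let $\Phi:M\to M^*$ be a diffeomorphism that preserves lines of curvature, switches the principal curvatures and is conformal for the third fundamental forms. Then (\ref{main}) holds for a unique pair of constants $(c,t)\neq(0,0)$, and exactly one of the following occurs.
\begin{enumerate}
\item[(i)] $t=0$, and $M$, $M^*$ are a pair of dual Ribaucour surfaces.
\item[(ii)] $t\neq0$ and $c\neq0$, and the fronts parallel to $M$ and $M^*$ at signed distance $t/c$ are a pair of dual Ribaucour surfaces.
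\item[(iii)] $c=0$, and $M$, $M^*$ are both of minimal type.
\end{enumerate}
In cases (ii) and (iii), neither $M$ nor $M^*$ is a Ribaucour surface.
\end{theorem}

\begin{remark}
The list cannot be shortened. By Theorem \ref{duality}, every dual pair and every pair parallel to it is a conformal solution wherever it is immersed and umbilic free. By Proposition \ref{minrep}, every surface of minimal type occurs locally.

Each case also contains non-congruent pairs. For (iii) we have the pair of subsection \ref{catenoid}. For (i) and (ii), keep the map $N$ of that subsection and put $N^*(u,v)=N(2u,2v)$. Then $\rho=\cosh 2v/(2\cosh v)$, and along $v=0$ we have $\rho=\frac12$ and $A_0=\diag(\frac12,2)$. For $s\geq0$, the maps $Y+sN$ and $Y^*+sN^*$ embed a small disc about the origin and form a conformal solution with $(c,t)=(1,-s)$. The two images are not congruent, because their area elements are in the ratio $\rho^{-2}>1$.
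\end{remark}

\begin{remark}
One can see where cases (ii) and (iii) are lost in \cite[\S4]{MR}. The relation $\Delta W+2W=2c\Omega-c_2$ obtained there, with $W=\rho$ and $\Omega=-H/K$, is our $h_0=ch+t$ with $t=-c_2/2$. The constant $c$ is assumed there to be nonzero, which leaves out (iii). The constant $c_2$ is then absorbed by adding a constant to $\Omega$. But this has no effect on the surface with support function $W$, and so (ii) is left out as well.
\end{remark}

Our argument uses (\ref{conformal}) in an essential way, and it does not address the solutions of C2 whose third fundamental forms are not conformal.

\begin{thebibliography}{99}

\bibitem{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{Br} R. L. Bryant, On surfaces with prescribed shape operator, \emph{Results Math.} 40 (2001), 88--121.

\bibitem{CC} M. J. Cardenas Mendez and A. M. V. Corro, Ribaucour-type surfaces, arXiv:2303.03228.

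\bibitem{Cartan} \'E. Cartan, \emph{Les syst\`emes diff\'erentiels ext\'erieurs et leurs applications g\'eom\'etriques}, Hermann, Paris, 1945.

\bibitem{Ch} E. B. Christoffel, Ueber einige allgemeine Eigenschaften der Minimumsfl\"achen, \emph{J. Reine Angew. Math.} 67 (1867), 218--228.

\bibitem{CRT} A. M. V. Corro, C. M. C. Riveros and J. L. Teruel Carretero, Surfaces with quadratic support function, \emph{Selecciones Matem\'aticas} 11 (2024), 20--29.

\bibitem{Fer} E. V. Ferapontov, Surfaces in 3-space possessing nontrivial deformations which preserve the shape operator, \emph{Contemp. Math.} 308 (2002), 145--159.

\bibitem{FG} S. Finikoff and B. Gambier, Surfaces dont les lignes de courbure se correspondent avec \'egalit\'e des rayons de courbure principaux, \emph{Ann. Sci. \'Ecole Norm. Sup.} 50 (1933), 319--370.

\bibitem{MR} A. Mart\'{\i}nez and P. Roitman, A class of surfaces related to a problem posed by \'Elie Cartan, arXiv:1410.0288; \emph{Ann. Mat. Pura Appl.} 196 (2017), 513--527.

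\bibitem{MN} E. Musso and L. Nicolodi, Holomorphic differentials and Laguerre deformation of surfaces, arXiv:1401.1776; \emph{Math. Z.} 284 (2016), 1089--1110.

\bibitem{Pe} M. Pember, Weierstrass-type representations, arXiv:1809.00228; \emph{Geom. Dedicata} 204 (2020), 299--309.

\end{thebibliography}

\end{document}
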